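\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newcommand{\des}{\operatorname{des}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Isotypic Eulerian polynomials and peaks of tableaux]
{Real zeros of isotypic Eulerian polynomials\\ and peak polynomials of Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
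We prove that the graded multiplicity of every irreducible representation in the cohomology of the permutohedral variety, of type $A$ or $B$, is a polynomial with only real zeros. The same holds for the isotypic derangement and binomial Eulerian polynomials. We also prove Stembridge's enriched poset conjecture for Young diagrams with the column-strict labelling, in a stronger form involving both peaks and descents. All these results come from one theorem, saying that multiplication by a supersymmetric Schur function preserves zero-free half-planes of generating functions.
\end{abstract}

\maketitle

\section{Introduction}

The isotypic Eulerian polynomials were introduced by Stanley \cite{sta} in connection with the permutohedral variety $X_n$, the toric variety of the Coxeter complex of $S_n$. For a partition $\lambda$ of $n$, the coefficient of $t^j$ in $P_\lambda(t)$ is the multiplicity in $H^{2j}(X_n)$ of the irreducible representation labelled by $\lambda$. From a recursion of Procesi \cite{p}, Stanley derived the expansion
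\begin{equation}\label{pdef}
\sum_\lambda P_\lambda(t)\,s_\lambda=\frac{(1-t)H(1)}{H(t)-tH(1)},\qquad H(t)=\sum_{n\geq 0}h_nt^n,
\end{equation}
where $s_\lambda$ and $h_n$ are the Schur and complete symmetric functions. If $f^\lambda$ is the number of standard tableaux of shape $\lambda$, then $\sum_{|\lambda|=n} f^\lambda P_\lambda(t)$ is the Eulerian polynomial, whose zeros have been known to be real since Frobenius.

We are concerned with the question whether each summand $P_\lambda$ has only real zeros. Two weaker properties are known. Unimodality follows from the hard Lefschetz theorem \cite{sta}, and was proved in other ways by Brenti \cite{b2} and Stembridge \cite{s1}. An identity of Gessel gives $\gamma$-positivity; see \cite{at,sw}, which also treat several relatives of $P_\lambda$. As far as we know, real-rootedness has remained open, and so has log-concavity.

A second question turns out to be closely related. Stembridge \cite{s3} conjectured that the polynomial counting the linear extensions of a labelled poset by peaks has only real zeros, and proved this for disjoint unions of chains. He later found counterexamples to the general statement \cite{s4}. For Young diagrams with the column-strict labelling, the conjecture concerns peaks of standard tableaux. This case seems to have been left undecided, although its analogue for descents is a theorem of Brenti \cite{b1}.

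It is useful to recall why descents are easier. One has
$$\sum_{k\geq 0}s_\lambda(1^k)\,t^k=\frac{\sum_T t^{\des(T)+1}}{(1-t)^{n+1}},$$
with $T$ running over the standard tableaux of shape $\lambda$. By the hook-content formula, $s_\lambda(1^k)$ is a product of real linear factors in $k$. Each factor acts on the generating function as a first order differential operator, whose effect on the zeros is controlled by Rolle's theorem. In our two problems, $s_\lambda(1^k)$ is replaced by the image of $s_\lambda$ under the specialization $p_j\mapsto k(x^j-y^j)$ of the power sums, and there is no such factorization. For peaks, where $x=1$ and $y=-1$, already $\lambda=(3)$ gives $\frac23k(2k^2+1)$.

We get around this by factoring the operator instead of the polynomial, with factors that involve auxiliary variables. The first step is Proposition \ref{durfee}, which splits the specialized Schur function into real linear factors and a rational character of $\mathrm{GL}(N)$, continued to a negative value of $N$. For positive $N$, that character can be built one box at a time by the recursion for nonsymmetric Jack polynomials \cite{ks,op}. We rewrite the recursion so that $N$ enters only as a parameter, and find that, at the negative value we need, each step preserves stability. This leads to our main result, Theorem~\ref{main}. It has the following consequences.
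\begin{itemize}
\item Every $P_\lambda$ is real-rooted, see Corollary \ref{typea}. So are the isotypic components of the derangement and binomial Eulerian polynomials. For the undecomposed polynomials, this is due to Zhang \cite{z} and to Haglund and Zhang \cite{hz}, respectively.
\item The isotypic components of the Eulerian polynomials of type $B$ are real-rooted, see Corollary \ref{typeb}. The undecomposed case is due to Brenti \cite{b3}.
\item Stembridge's conjecture holds for column-strictly labelled Young diagrams and their disjoint unions, see Corollary \ref{peakcor}. Together with Brenti's theorem on descents, it is contained in a two-variable statement, Theorem \ref{peak}.
\end{itemize}

Section \ref{pre} collects the background. The reduction to rational characters is carried out in Section \ref{rat}. In Section \ref{ops} we study three elementary operators, which are combined in Section \ref{mul} to prove the main theorem. The applications occupy Sections \ref{eul} and \ref{pks}.

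\section{Preliminaries}\label{pre}

Our notation for partitions and symmetric functions follows \cite{m}. The zero polynomial is counted as real-rooted. Unless otherwise stated, $x$ and $y$ are fixed, distinct, non-zero complex numbers.

\subsection{Schur functions with two eigenvalues}

For a symmetric function $f$ and complex numbers $a,b$, we write $f[a,b]=f[a,b;x,y]$ for the image of $f$ under
$$p_j\mapsto ax^j+by^j,\qquad j\geq 1.$$
This is a polynomial in $a,b,x,y$. If $a$ and $b$ are non-negative integers, it is the value of $f$ at $a$ copies of $x$ and $b$ copies of $y$. We have
\begin{gather}
\label{cauchy}H(x)^aH(y)^b=\sum_\lambda s_\lambda[a,b]\,s_\lambda,\\
\label{conj}s_{\lambda/\mu}[-a,-b]=(-1)^{|\lambda|-|\mu|}s_{\lambda'/\mu'}[a,b].
\end{gather}

\begin{lemma}\label{rect}
If $a+b=r-q$, then
$$s_{(q^r)}[a,b]=(x-y)^{rq}\prod_{i=1}^r\prod_{j=1}^q\frac{a+j-i}{r+q+1-i-j}.$$
\end{lemma}

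\begin{proof}
Apply $\sum_i\partial/\partial z_i$ to the bialternant formula for $s_\lambda(z_1,\dots,z_{a+b})$. For large integers $a,b$, and hence for all $a,b$, this gives
$$(\partial_x+\partial_y)\,s_\lambda[a,b]=\sum_\mu\big(a+b+c(\lambda/\mu)\big)s_\mu[a,b],$$
where $\mu$ is obtained by removing a box and $c$ is the content of that box. The only removable box of $(q^r)$ has content $q-r$. Thus $s_{(q^r)}[a,b]$ depends on $x,y$ only through $x-y$. At $y=0$, the lemma is the hook-content formula.
\end{proof}

\subsection{Rational characters}

For two partitions $\nu$ and $\kappa$, let
\begin{equation}\label{koike}
s_{\nu,\kappa}(z_1,\dots,z_N)=\sum_\tau(-1)^{|\tau|}s_{\nu/\tau}(z_1,\dots,z_N)\,s_{\kappa/\tau'}(z_1^{-1},\dots,z_N^{-1}).
\end{equation}
When $N\geq\ell(\nu)+\ell(\kappa)$, this is the irreducible character of $\mathrm{GL}(N)$ with highest weight $(\nu_1,\nu_2,\dots,0,\dots,0,\dots,-\kappa_2,-\kappa_1)$; see Koike \cite{k}. We define $s_{\nu,\kappa}[a,b]$ by evaluating the two factors in \eqref{koike} at $[a,b;x,y]$ and $[a,b;x^{-1},y^{-1}]$, respectively. From \eqref{conj} and homogeneity,
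\begin{align}
\label{rconj}s_{\nu,\kappa}[-a,-b]&=(-1)^{|\nu|+|\kappa|}s_{\nu',\kappa'}[a,b],\\
\label{rswap}s_{\kappa,\nu}[b,a]&=(xy)^{|\kappa|-|\nu|}s_{\nu,\kappa}[a,b].
\end{align}

Suppose that $\ell(\nu)\leq r$ and $\ell(\kappa)\leq q$, and put
\begin{equation}\label{AB}
A_i=\nu_i+r-i\quad(1\leq i\leq r),\qquad B_j=\kappa_j+q-j\quad(1\leq j\leq q).
\end{equation}
Then, with a sign depending only on $r$ and $q$,
\begin{equation}\label{kdet}
s_{\nu,\kappa}[a,b]=\pm\det\begin{pmatrix}h_{A_i-k}[a,b;x,y]\\[2pt] h_{B_j+k+1-r-q}[a,b;x^{-1},y^{-1}]\end{pmatrix},
\end{equation}
where the columns are indexed by $0\leq k<r+q$. Indeed, by the Cauchy identities, $\sum_{\nu,\kappa} s_{\nu,\kappa}[a,b]\,s_\nu(u_1,\dots,u_r)s_\kappa(w_1,\dots,w_q)$ equals
$$\prod_{i,j}(1-u_iw_j)\prod_i(1-xu_i)^{-a}(1-yu_i)^{-b}\prod_j(1-w_j/x)^{-a}(1-w_j/y)^{-b}.$$
Multiplying by the Vandermonde products in $u$ and $w$ turns the first factor into $\pm$ the determinant with rows $(u_i^k)_k$ and $(w_j^{r+q-1-k})_k$. The coefficient of $u^Aw^B$ is then \eqref{kdet}.

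\subsection{Cherednik operators}\label{cher}

Let $\sigma_{ij}$ interchange $z_i$ and $z_j$. The Cherednik operators with Jack parameter $1$ act on Laurent polynomials in $z_1,\dots,z_N$ by
$$Y_i=z_i\frac{\partial}{\partial z_i}+\sum_{j<i}\frac{z_i}{z_i-z_j}(1-\sigma_{ij})+\sum_{j>i}\frac{z_j}{z_i-z_j}(1-\sigma_{ij})-i.$$
We need the following standard facts \cite{bf,ks,op}. The transposition $\sigma_{i,i+1}$ commutes with $Y_j$ for $j\neq i,i+1$, and $Y_i\sigma_{i,i+1}=\sigma_{i,i+1}Y_{i+1}+1$. The operator $\Phi E=z_NE(z_N,z_1,\dots,z_{N-1})$ satisfies $Y_i\Phi=\Phi Y_{i+1}$ for $i<N$ and $Y_N\Phi=\Phi(Y_1+1)$. Finally, a symmetric polynomial in the $Y_i$ commutes with $S_N$, and multiplies the irreducible character $s_\Lambda$ by its value at $(\Lambda_i-i)_{i=1}^N$.

We will change the order of the variables rather than their names. Given an ordering of the variables from left to right, call $E$ an \emph{eigenfunction} if it is a joint eigenfunction of the operators $Y_i$ formed with respect to that ordering, and $E(1,\dots,1)=1$. The eigenvalue of $Y_i$ is the \emph{label} of the $i$-th variable. For instance, $E=1$ has labels $-1,-2,\dots,-N$. In this language, the facts above give the following rules.

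\begin{lemma}\label{rules}
Let $E$ be an eigenfunction.
\begin{enumerate}
\item[(a)] Let $w$ stand immediately to the left of $z$, and let $\rho\neq0,-1$ be the label of $z$ minus the label of $w$. Applying
\begin{equation}\label{R}R_{zw}(\rho)=\frac{\rho+\sigma_{zw}}{\rho+1}\end{equation}
to $E$ gives an eigenfunction for the ordering where $z$ and $w$ have changed places. Every variable keeps its label.
\item[(b)] If $z$ is the leftmost variable, then $zE$ is an eigenfunction for the ordering where $z$ is moved to the right end. The label of $z$ increases by $1$, and the other labels are unchanged.
\item[(c)] If $w$ is the rightmost variable, then $w^{-1}E$ is an eigenfunction for the ordering where $w$ is moved to the left end. The label of $w$ decreases by $1$, and the other labels are unchanged.
\item[(d)] If the labels are a permutation of $(\Lambda_i-i)_{i=1}^N$, with $\Lambda$ a dominant weight, then the average of $E$ over $S_N$ is $s_\Lambda/s_\Lambda(1^N)$.
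\end{enumerate}
\end{lemma}

\subsection{Bernstein polynomials and stability}

Let $v$ be a variable, and write
\begin{equation}\label{pt}p=\frac{v-x}{y-x},\qquad t=\frac{p}{p-1}=\frac{v-x}{v-y}.\end{equation}
For a polynomial $g$ and an integer $N$, we define
\begin{equation}\label{bern}
(\cB_Ng)(v)=\sum_{j\geq0}\binom Nj(\Delta^jg)(0)\,p^j=\sum_{m\geq 0}\binom Nm p^m(1-p)^{N-m}g(m),
\end{equation}
where $\Delta$ is the forward difference operator. The two sums agree as power series in $p$, as one checks for $g(m)=\binom mj$. The first shows that $\cB_Ng$ is a polynomial in $v$ and $N$, and that $\cB_N$ is injective for $N<0$. The second gives
\begin{equation}\label{neg}
\cB_{-n}g=(1-t)^n\sum_{m\geq0}\binom{m+n-1}{n-1}g(m)\,t^m,\qquad n\geq 1.
\end{equation}
In particular, $\cB_{-1}g$ is the ordinary generating function of $g$, multiplied by $1-t$.

We call an open half-plane $\cD\subset\mathbb C$ \emph{admissible} if
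\begin{equation}\label{adm}
w(x+y-v)\neq xy\qquad\text{for all }v,w\in\cD.
\end{equation}
This means that $\cD$ is disjoint from its image under the M\"obius map
\begin{equation}\label{mu}\mu(v)=\frac{xy}{x+y-v}.\end{equation}
As $x$ and $y$ are fixed by $\mu$, they do not belong to $\cD$. From now on, $\cD$ is an admissible half-plane. A polynomial is called \emph{stable} if it does not vanish when all its variables lie in $\cD$.

\begin{lemma}\label{lin}
If $N<0$, $0\leq c\leq -N$ and $\cB_Ng$ is stable, then $\cB_N\big((m+c)g(m)\big)$ is stable.
\end{lemma}

\begin{proof}
Let $\psi=\cB_Ng$. By \eqref{bern}, the new polynomial is
$$\big(p(1-p)\partial_p+Np+c\big)\psi=\frac{(v-x)(v-y)}{x-y}\,\psi(v)\left(\frac{\psi'(v)}{\psi(v)}+\frac c{v-x}+\frac{-N-c}{v-y}\right).$$
The last factor is a non-empty sum of positive multiples of fractions $1/(v-\zeta)$ with $\zeta\notin\cD$. For $v\in\cD$, these lie in one open half-plane whose boundary passes through $0$, so the sum is not zero.
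\end{proof}

For integers $i,j\geq0$, let $\pi_{ij}(k)=(k-i+1)(k-i+2)\dotsm(k+j)$, a product of $i+j$ factors. Since $\pi_{ij}(k)=0$ for $0\leq k<i$, it follows from \eqref{neg} that
\begin{equation}\label{shift}
\cB_{-1}(\pi_{ij}g)=(i+j)!\,(-p)^i(1-p)^j\,\cB_{-i-j-1}\big(g(m+i)\big).
\end{equation}
The factor $p^i(1-p)^j$ has no zeros in $\cD$.

\begin{lemma}\label{pil}
If $\cB_{-1}g$ is stable, then so is $\cB_{-i-j-1}\big(g(m+i)\big)$ for all $i,j\geq0$.
\end{lemma}

\begin{proof}
By \eqref{shift}, we must show that $\cB_{-1}(\pi_{ij}g)$ is stable. With $m=k-i$, we have $\pi_{i+1,j}=m\,\pi_{ij}$ and $\pi_{i,j+1}=(m+i+j+1)\pi_{ij}$. The claim follows by induction on $i+j$, using \eqref{shift} and the cases $c=0$ and $c=-N$ of Lemma \ref{lin}.
\end{proof}

\section{Reduction to rational characters}\label{rat}

Let $r,q\geq0$ satisfy $|r-q|\leq1$ and $r+q\geq1$. Let $\lambda$ be a partition that contains the rectangle $(q^r)$ but not the box $(r+1,q+1)$. When $r=q$, the rectangle is the Durfee square. The rest of the diagram is described by the partitions
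\begin{equation}\label{nk}
\nu=(\lambda_1-q,\dots,\lambda_r-q),\qquad\kappa=(\lambda'_1-r,\dots,\lambda'_q-r).
\end{equation}

\begin{proposition}\label{durfee}
If $a+b=r-q$, then
$$s_\lambda[a,b]=(x-y)^{rq}(-xy)^{|\kappa|}\,s_{\nu,\kappa}[a+q,b+q]\,\prod_{i=1}^r\prod_{j=1}^q\frac{a+j-i}{\lambda_i+\lambda'_j+1-i-j}.$$
\end{proposition}

In the proof, we write the Schur functions of hook shape as kernels of Christoffel--Darboux type, and then convert a determinant of such kernels into a determinant of functions of one index. Rosengren \cite{r} used the same two steps, with pfaffians, for Schur $Q$-polynomials.

The second step rests on the identity
\begin{multline}\label{okada}
\prod_{i=1}^r\prod_{j=1}^q(l_i-l_{r+j})\,\det\left(\frac{F_iG_{r+j}-G_iF_{r+j}}{l_i-l_{r+j}}\ \bigg|\ F_i\right)_{1\leq i\leq r,\,1\leq j\leq q}\\
=\pm\det\big(F_i,\,l_iF_i,\dots,l_i^{r-1}F_i,\,G_i,\,l_iG_i,\dots,l_i^{q-1}G_i\big)_{1\leq i\leq r+q}.
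\end{multline}
Here $r-q\in\{0,1\}$, the column to the right of the bar is present only when $r=q+1$, and the sign depends only on $r$ and $q$. For $r=q$, this can be found in \cite{o}. The case $q=r-1$ follows by taking $F_{2r}=0$, $G_{2r}=1$ and comparing the coefficients of $l_{2r}^{r-1}$.

\begin{proof}[Proof of Proposition \ref{durfee}]
By \eqref{conj} and \eqref{rswap}, the statement for $(\lambda,r,q,a,b)$ is equivalent to the statement for $(\lambda',q,r,-a,-b)$. We may therefore assume that $\ep=r-q$ is $0$ or $1$.

The two series
$$\Omega(u)=(1-xu)^{-a}(1-yu)^{-b},\qquad\Omega_\infty(u)=u^{-\ep}\left(1-\frac1{xu}\right)^{-a}\left(1-\frac1{yu}\right)^{-b},$$
in $u$ and $u^{-1}$, have the same rational function as logarithmic derivative. In the notation \eqref{AB}, put $l_i=A_i$ and $l_{r+j}=-B_j-1$, so that
$$l_i-l_{r+j}=A_i+B_j+1=\lambda_i+\lambda'_j+1-i-j.$$
For $F=S\,\Omega$, with $S$ a rational function, we define numbers $F_1,\dots,F_{r+q}$ as follows. If $i\leq r$, then $F_i$ is the coefficient of $u^{l_i}$ in the expansion of $S\,\Omega$ at $0$. If $i>r$, it is the coefficient of $u^{l_i}$ in the expansion of $S\,\Omega_\infty$ at $\infty$. With $\theta=u\,d/du$, we have $(\theta F)_i=l_iF_i$ for all $i$.

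The Schur functions of hook shape have the generating function
$$\sum_{A,B\geq0}s_{(A|B)}[a,b]\,u^Aw^B=\frac{\Omega(u)/\Omega(-w)-1}{u+w}.$$
Applying $u\partial_u+w\partial_w+1$, we find that $(A+B+1)s_{(A|B)}[a,b]$ is the coefficient of $u^Aw^B$ in
\begin{equation}\label{ker}
\frac{\Omega(u)}{\Omega(-w)}\left(\frac{ax}{(1-xu)(1+xw)}+\frac{by}{(1-yu)(1+yw)}\right).
\end{equation}
The coefficient of $w^B$ in a series $f(w)$ is $(-xy)^B$ times the coefficient of $u^{-B-1}$ in $u^{-1}f(-1/(xyu))$. For $f(w)=1/\big((1+xw)\Omega(-w)\big)$, the latter series is
$$-\frac{y\,\Omega_\infty}{1-yu}\quad\text{if }\ep=0,\qquad\left(1-\frac1{xu}\right)\Omega_\infty\quad\text{if }\ep=1,$$
and the second term in \eqref{ker} is treated symmetrically.

When $\ep=0$, take $F=\Omega/(1-xu)$ and $G=\Omega/(1-yu)$. Since $b=-a$, we obtain
\begin{equation}\label{cd0}
s_{(A_i|B_j)}[a,b]=a(-xy)^{B_j+1}\,\frac{F_iG_{r+j}-G_iF_{r+j}}{l_i-l_{r+j}}.
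\end{equation}
When $\ep=1$, take $F=\Omega$ and $G=\Omega'$. We then have
$$\frac{ax\,\Omega}{1-xu}+\frac{by\,\Omega}{1-yu}=G=(\theta+1)(F/u),\qquad\frac{a\,\Omega}{1-xu}+\frac{b\,\Omega}{1-yu}=(\theta+1)F.$$
The coefficient of $u^{A_i}w^{B_j}$ in \eqref{ker} is thus $(-xy)^{B_j}\big(G_iF_{r+j}-(l_i+1)F_i\,(F/u)_{r+j}\big)$, which gives
\begin{equation}\label{cd1}
s_{(A_i|B_j)}[a,b]=-(-xy)^{B_j}\left(\frac{F_iG_{r+j}-G_iF_{r+j}}{l_i-l_{r+j}}+F_i\,(F/u)_{r+j}\right).
\end{equation}

For $\ep=0$, Giambelli's formula reads $s_\lambda=\det(s_{(A_i|B_j)})$. For $\ep=1$, we use instead
\begin{equation}\label{giam}s_\lambda=\det\big(h_{A_i}\ \big|\ s_{(A_i|B_j)}\big).\end{equation}
To prove \eqref{giam}, adjoin to $\lambda$ a first column of large height $B_0+1$. The new partition is $(A_1,\dots,A_r|B_0,B_1,\dots,B_q)$. Write its Schur function as a polynomial in the elementary symmetric functions, and extract the coefficient of $e_{B_0+1}$. The dual Jacobi--Trudi formula gives the left-hand side of \eqref{giam}. Since $s_{(A|B_0)}=h_Ae_{B_0+1}-h_{A-1}e_{B_0+2}+\dotsb$, Giambelli's formula gives the right-hand side.

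We now insert \eqref{cd0} or \eqref{cd1}. In the second case $h_{A_i}[a,b]=F_i$, so the last term of \eqref{cd1} is removed by column operations. By \eqref{okada},
\begin{equation}\label{big}
s_\lambda[a,b]\prod_{i,j}(l_i-l_{r+j})=C(-xy)^{|\kappa|}\det\big(F_i,\dots,(\theta^{r-1}F)_i,\,G_i,\dots,(\theta^{q-1}G)_i\big),
\end{equation}
where $C$ does not depend on $\nu$ and $\kappa$.

Let $V$ be the space of all $S\,\Omega$ such that $S$ has poles of order at most $q$ at $1/x$ and $1/y$, has no other finite poles, and is $O(u^{\ep-1})$ at infinity. The operator $\theta$ raises these pole orders by at most one and preserves the condition at infinity. Hence the $r+q$ functions appearing in \eqref{big} belong to $V$. A basis for $V$ is
$$u^k(1-xu)^{-q}(1-yu)^{-q}\,\Omega,\qquad 0\leq k<r+q.$$
By \eqref{kdet}, the determinant formed from this basis is $\pm(xy)^{-q^2}s_{\nu,\kappa}[a+q,b+q]$. The determinant in \eqref{big} is a multiple of it, by a factor independent of $\nu$ and $\kappa$. This proves the proposition up to such a factor, which is determined by taking $\nu=\kappa=\emptyset$ and using Lemma \ref{rect}.
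\end{proof}

\section{Three operators on stable polynomials}\label{ops}

In this section, $\psi$ is a polynomial in $v$ and some further variables $z,w,\dotsc$, of degree at most one in each of the latter. Let $\cD^*$ be the interior of the complement of $\cD$. We say that $\psi$ is \emph{$z$-reflected} if it does not vanish when $z\in\cD^*$ and all other variables lie in $\cD$.

For $\gamma\neq0$, define
\begin{equation}\label{L}
L_z(\gamma,\delta)\psi=\psi^\circ+\frac{v-z}{\gamma}\,\big(\partial_v\psi+\delta\,\partial_z\psi\big)^\circ,
\end{equation}
where $\circ$ denotes the substitution $z=v$.

\begin{lemma}\label{Ll}
If $\gamma>0$, $\delta\geq0$ and $\psi$ is stable, then $L_z(\gamma,\delta)\psi$ is $z$-reflected.
\end{lemma}

\begin{proof}
The operator commutes with a common affine change of all variables, so we may take $\cD$ to be the upper half-plane. Fix all variables except $z$ in $\cD$, and let $\omega=\big((\partial_v\psi+\delta\partial_z\psi)/\psi\big)^\circ$. Factoring $\psi$ in $v$, and then in $z$, shows that $\im\omega\leq0$. The polynomial \eqref{L} vanishes only if $\omega=-\gamma/(v-z)$. For $z\in\cD^*$, the right-hand side has positive imaginary part.
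\end{proof}

The second operator is \eqref{R}. For $\rho\geq0$, it is the partial symmetrization of Borcea, Br\"and\'en and Liggett \cite{bbl}, which preserves stability. We need a counterpart for negative $\rho$ and opposite half-planes. The proof uses the estimate underlying Asano's contraction lemma \cite{as}.

\begin{lemma}\label{Rl}
If $\rho<-1$ and $\psi$ is $w$-reflected, then $R_{zw}(\rho)\psi$ is $w$-reflected.
\end{lemma}

\begin{proof}
Fix all variables except $z$ and $w$ in $\cD$, and fix $w_0\in\cD^*$. Choose a M\"obius map $\varphi(z)=(c_1z+c_2)/(c_3z+c_4)$ that takes the unit disc onto $\cD$ and $\infty$ to $w_0$. Its pole lies on the unit circle. Write
$$(c_3z+c_4)(c_3w+c_4)\,\psi(\varphi(z),\varphi(w))=A+Bz+Cw+Dzw.$$
This does not vanish for $|z|<1<|w|$. The coefficient of $w$ is $c_3(c_3z+c_4)\psi(\varphi(z),w_0)$, so $C+Dz\neq0$ for $|z|<1$. Hence $C\neq0$ and $|D|\leq|C|$. Taking $w=1/z$ shows that $C+(A+D)z+Bz^2$ has no zeros in the unit disc, so $|B|\leq|C|$.

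The change of variables commutes with $\sigma_{zw}$. For $(\rho+\sigma_{zw})\psi$, the coefficient of $w$ is therefore $\rho C+B+(\rho+1)Dz$. When $|z|<1$, its modulus is at least
$$|C|\,(|\rho|-1)(1-|z|)>0.$$
Thus $(\rho+\sigma_{zw})\psi$ does not vanish when $z\in\cD$ and $w=w_0$.
\end{proof}

The third operator, $M_z$, is multiplication by $z$ modulo $(z-x)(z-y)$. Explicitly,
$$M_z(A+Bz)=\big(A+(x+y)B\big)z-xyB.$$
It is invertible since $xy\neq0$.

\begin{lemma}\label{Ml}
If $\psi$ is $z$-reflected, then $M_z\psi$ and $M_z^{-1}\psi$ are stable.
\end{lemma}

\begin{proof}
Fix the other variables in $\cD$. Then $\psi=A+Bz$ is not identically zero, and $\zeta=-A/B$ lies in the closure of $\cD$ in the Riemann sphere. The corresponding point for $M_z^{\pm1}\psi$ is $\mu^{\pm1}(\zeta)$, with $\mu$ as in \eqref{mu}. The open set $\cD$ is disjoint from $\mu^{\pm1}(\cD)$, and hence from its closure.
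\end{proof}

\section{Multiplication by a Schur function}\label{mul}

We first treat the rational characters.

\begin{proposition}\label{ratmul}
Let $N$ be a negative integer and $\ell(\nu)+\ell(\kappa)\leq-N$. If $\cB_Ng$ is stable, then so is
$$\cB_N\big(s_{\nu,\kappa}[m-N,-m]\,g(m)\big).$$
\end{proposition}

\begin{proof}
By \eqref{rconj}, we may replace the character by $s_{\nu',\kappa'}[N-m,m]$. Keeping $\nu$, $\kappa$ and $g$ fixed, we begin by deriving a formula valid for large positive $N$.

\smallskip
\emph{Step 1. Construction of an eigenfunction.}
We start from $E=1$ in $N$ variables and apply Lemma \ref{rules} repeatedly. The variables will be divided into a left, a middle and a right group; initially they are all in the middle group. When the left and right groups have $e$ and $d$ members, the middle group consists of $D=N-d-e$ variables, with labels $-d-1,-d-2,\dots,-N+e$ from left to right, and $E$ is symmetric in these.

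Suppose that a variable $z$ with label $\zeta$ is adjacent to the middle group, and is moved across that group by rule (a). The successive values of $\rho$ are $\delta+D-1,\dots,\delta+1,\delta$, where $\delta=\zeta+d+1$ if $z$ moves to the left and $\delta=-N+e-\zeta$ if it moves to the right. We will always have $\delta>0$. Let $\sigma_D,\dots,\sigma_1$ be the corresponding transpositions. We claim that the total effect is
\begin{equation}\label{fus}
E\mapsto\frac{\delta+\sigma_1+\dots+\sigma_D}{\delta+D}\,E.
\end{equation}
Indeed, the symmetry of $E$ gives $\sigma_1\sigma_lE=\sigma_lE$ for $l\geq2$, so that
$$(\delta+\sigma_1)(\delta+1+\sigma_2+\dots+\sigma_D)E=(\delta+1)(\delta+\sigma_1+\dots+\sigma_D)E,$$
and \eqref{fus} follows by induction on $D$. Note that the result is again symmetric in the middle group.

We now go through the non-zero parts of $\nu$, from the smallest to the largest. Before a part is treated, the left group is empty and the right group is $z_1,\dots,z_d$, where $d$ is the previous part (initially $0$). The label of $z_c$ is $n_c-c$, where $n_c$ is the number of parts already treated that are at least $c$. To treat a part $d'\geq d$, we do the following for $c=1,\dots,d'$ in turn.
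\begin{itemize}
\item If $c\leq d$, move $z_c$ to the left across the middle group. Here, $\delta=n_c+d+1-c$. If $c>d$, detach the leftmost variable from the middle group and call it $z_c$. Its label is $-c$.
\item Apply rule (b) to $z_c$.
\end{itemize}
When all parts of $\nu$ have been treated, $d=\nu_1$ and the label of $z_l$ is $\nu'_l-l$.

Next, we go through the parts of $\kappa$ in the same order. Before a part is treated, the left group is $w_e,\dots,w_1$, where $e$ is the previous part. The label of $w_c$ is $-N+c-1-n_c$, where $n_c$ now refers to $\kappa$. To treat a part $e'\geq e$, we do the following for $c=1,\dots,e'$ in turn.
\begin{itemize}
\item If $c\leq e$, move $w_c$ to the right across the middle group. Here, $\delta=n_c+e+1-c$. If $c>e$, detach the rightmost variable from the middle group and call it $w_c$. Its label is $-N+c-1$, and $n_c=0$.
\item Move $w_c$ past $z_1,\dots,z_d$ by rule (a). When it passes $z_l$, the parameter is
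\begin{equation}\label{rho}\rho=N+(\nu'_l-l)+(n_c+1-c).\end{equation}
\item Apply rule (c) to $w_c$.
\end{itemize}
At the end, $w_c$ has label $-\kappa'_c-(N+1-c)$. By rule (d), the average of the final eigenfunction over $S_N$ is $s_{\nu',\kappa'}/s_{\nu',\kappa'}(1^N)$.

\smallskip
\emph{Step 2. Elimination of the middle group.}
At each stage, restrict $E$ to $\{x,y\}^N$ and multiply it by $g(m)$, where $m$ is the number of coordinates equal to $y$. This multiplication commutes with all the operations in Step 1. Let $\Psi$ be the polynomial of degree at most one in each variable that interpolates the resulting function. Let $\psi$ be obtained from $\Psi$ by setting all variables in the middle group equal to $v$.

When every variable of $\Psi$ is set equal to $v$, the interpolation gives weight $p^m(1-p)^{N-m}$ to a point with $m$ coordinates equal to $y$. Hence we start from $\psi=\cB_Ng$, and the final polynomial $\psi_N$ satisfies
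\begin{equation}\label{circ}
\cB_N\big(s_{\nu',\kappa'}[N-m,m]\,g(m)\big)=s_{\nu',\kappa'}(1^N)\,\psi_N(v,\dots,v).
\end{equation}

The operations in Step 1 can be expressed in terms of $\psi$ alone. Rules (b) and (c) act as $M_z$ and $M_w^{-1}$, and rule (a), for two variables outside the middle group, acts as $R_{zw}(\rho)$. Since $\Psi$ is symmetric in the $D$ middle variables and affine in each, detaching one of them and calling it $z$ gives
$$\psi+\frac{z-v}D\,\partial_v\psi=L_z(-D,0)\psi.$$
For the same reason, each $\sigma_l$ in \eqref{fus} contributes $\psi^\circ+(z-v)(\partial_v\psi)^\circ/D$. As $\psi=\psi^\circ+(z-v)(\partial_z\psi)^\circ$, the operation \eqref{fus} acts as $L_z(-\delta-D,\delta)$.

To summarize, $\psi_N$ is obtained from $\cB_Ng$ by applying one operator
\begin{equation}\label{blocks}
M_z\,L_z(\gamma,\delta)\qquad\text{or}\qquad M_w^{-1}\,R_{z_dw}(\rho_d)\dotsm R_{z_1w}(\rho_1)\,L_w(\gamma,\delta)
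\end{equation}
for each box of $\nu$ or $\kappa$, respectively. The numbers $\delta\geq0$ are independent of $N$, the numbers $\rho_l$ are given by \eqref{rho}, and $\gamma=-\delta-D$.

\smallskip
\emph{Step 3. Negative $N$.}
The sequence of operators \eqref{blocks} depends on $N$ only through $\gamma$ and $\rho_l$. Moreover, $s_{\nu',\kappa'}(1^N)$ is a polynomial in $N$. Both sides of \eqref{circ} are thus rational in $N$, and the identity holds whenever no $\gamma$ and no $\rho_l+1$ vanishes.

Let $N$ be as in the proposition. When a variable is detached, $\gamma=-D\geq-N>0$. When $z_c$ or $w_c$ crosses the middle group,
$$\gamma=-N+c-1-n_c\qquad\text{or}\qquad\gamma=-N+d+c-1-n_c,$$
respectively. These are positive, since $n_c<\ell(\nu)$ in the first case and $n_c<\ell(\kappa)$ in the second. Finally, \eqref{rho} gives
$$\rho_l\leq N+(\ell(\nu)-1)+(\ell(\kappa)-1)\leq-2.$$
Thus \eqref{circ} holds, and by Lemmas \ref{Ll}, \ref{Rl} and \ref{Ml}, each operator \eqref{blocks} preserves stability. It follows that $\psi_N(v,\dots,v)$ is stable.

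It remains to see that the constant in \eqref{circ} is not zero. The term $\tau=\emptyset$ in \eqref{koike} shows that $s_{\nu',\kappa'}[N-m,m]$ has degree exactly $|\nu|+|\kappa|$ in $m$. As $g\neq0$ and $\cB_N$ is injective, the left-hand side of \eqref{circ} does not vanish identically.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $x$ and $y$ be distinct non-zero complex numbers, and $\cD$ an open half-plane satisfying \eqref{adm}. For a partition $\lambda$ and $\alpha,\beta\in\{0,1\}$, let
\begin{equation}\label{f}f_\lambda^{\alpha\beta}(k)=s_\lambda[k+\alpha,\,\beta-k-1;\,x,y].\end{equation}
If $g$ is a polynomial such that $\cB_{-1}g$ has no zeros in $\cD$, then $\cB_{-1}(f_\lambda^{\alpha\beta}g)$ has no zeros in $\cD$. In particular, $\cB_{-1}f$ has no zeros in $\cD$ when $f$ is any product of polynomials of the form \eqref{f}.
\end{theorem}

\begin{proof}
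We may assume that $\lambda\neq\emptyset$. Among the pairs $r,q\geq0$ with $r-q=\alpha+\beta-1$ and $(q^r)\subseteq\lambda$, choose the largest. Then $r+q\geq1$, and $\lambda$ does not contain the box $(r+1,q+1)$. Put
$$i=r-\alpha,\qquad j=q+\alpha-1,\qquad N=-r-q=-i-j-1,\qquad m=k-i.$$
Since $r=0$ forces $\alpha=0$ and $q=0$ forces $\alpha=1$, we have $i,j\geq0$.

Apply Proposition \ref{durfee} with $a=k+\alpha$. The linear factors that appear are $k+c$ with $1-i\leq c\leq j$, and each of these occurs at least once. Hence
$$f_\lambda^{\alpha\beta}(k)=C\,\pi_{ij}(k)\,\chi(m)\,s_{\nu,\kappa}[m-N,-m],$$
where $C\neq0$, the polynomial $\chi$ is a product of factors $m+c$ with $0<c<-N$, and $\ell(\nu)+\ell(\kappa)\leq-N$. By Lemma \ref{pil}, $\cB_N(g(m+i))$ is stable. By Lemma \ref{lin} and Proposition \ref{ratmul}, so is
$$\cB_N\big(\chi(m)\,s_{\nu,\kappa}[m-N,-m]\,g(m+i)\big).$$
The first assertion now follows from \eqref{shift}, and the second by iteration from $g=1$.
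\end{proof}

\begin{remark}
For real $x>0>y$, the upper half-plane is admissible. Theorem \ref{main} then says that $\sum_k f(k)t^k$ has only real zeros. In this real case, the passage from single factors to products is also covered by Wagner's theorem on Hadamard products \cite{w}. The next section requires non-real values of $y/x$.
\end{remark}

\section{Isotypic Eulerian polynomials}\label{eul}

In \eqref{pdef}, the variable $t$ occurs both in the generating function and in the specialization. We therefore let the half-plane vary with $t$.

\begin{theorem}\label{diag}
Let $f(k;t)$ be a product of polynomials of the form \eqref{f}, with $x=1$ and $y=t$. Then, the rational function
$$P(t)=(1-t)\sum_{k\geq0}f(k;t)\,t^k$$
either vanishes identically or has only real zeros.
\end{theorem}

\begin{proof}
Let $U$ be the complement of $(-\infty,0]\cup\{1\}$ in $\mathbb C$, and let $\sqrt t$ be the principal square root on $U$. For $t\in U$, consider
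$$\cD_t=\left\{v:\ \re\frac{v-1-t}{\sqrt t}>0\right\}.$$
If $w\in\cD_t$, then $\re(w/\sqrt t)>\re(\sqrt t+1/\sqrt t)>0$. For $v,w\in\cD_t$, the number $w(v-1-t)/t$ is thus a product of two numbers with positive real part, and cannot equal $-1$. This is condition \eqref{adm}.

By Theorem \ref{main}, for every $\ep>0$ the function
$$t\mapsto\big(\cB_{-1}f(\,\cdot\,;t)\big)(1+t+\ep\sqrt t)$$
has no zeros in $U$. It is analytic there by \eqref{bern}. At $v=1+t$, the fraction $(v-x)/(v-y)$ in \eqref{pt} equals $t$. Hence, by \eqref{neg}, these functions tend to $P$ locally uniformly as $\ep\to0$. Since $U$ is connected, Hurwitz's theorem shows that $P$ is identically zero or has no zeros in $U$.
\end{proof}

For $\alpha,\beta\in\{0,1\}$, define polynomials $P_\lambda^{\alpha\beta}$ by
\begin{equation}\label{pab}
\sum_\lambda P_\lambda^{\alpha\beta}(t)\,s_\lambda=\frac{(1-t)H(1)^\alpha H(t)^\beta}{H(t)-tH(1)}.
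\end{equation}
Then $P_\lambda^{10}=P_\lambda$. The polynomials $P_\lambda^{00}$, usually denoted $R_\lambda$, decompose the derangement polynomials \cite{b2,sta}. The polynomials $P_\lambda^{11}$ decompose the binomial Eulerian polynomials, and give the multiplicities in the cohomology of the stellohedral variety \cite{sw}. All of them have non-negative coefficients.

The right-hand side of \eqref{pab} equals $(1-t)\sum_kt^kH(1)^{k+\alpha}H(t)^{\beta-k-1}$. By \eqref{cauchy},
$$P_\lambda^{\alpha\beta}(t)=(1-t)\sum_{k\geq0}s_\lambda[k+\alpha,\beta-k-1;1,t]\,t^k,$$
so Theorem \ref{diag} applies with a single factor.

\begin{corollary}\label{typea}
For every partition $\lambda$, the polynomials $P_\lambda$, $R_\lambda$ and $P_\lambda^{11}$ are real-rooted. In particular, their coefficients form log-concave sequences.
\end{corollary}

Allowing several factors gives the same conclusion for the scalar product of \eqref{pab} with any product of Schur functions. Thus, the graded multiplicity in $H^*(X_n)$ of any irreducible representation of a Young subgroup is real-rooted.

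The irreducible representations of the hyperoctahedral group are labelled by pairs of partitions. Let $P^B_{\lambda,\mu}(t)$ be their graded multiplicities in the cohomology of the toric variety of the Coxeter complex of type $B$. Dolgachev and Lunts \cite{dl} and Stembridge \cite{s2} showed that
$$\sum_{\lambda,\mu}P^B_{\lambda,\mu}(t)\,s_\lambda\tilde s_\mu=\frac{(1-t)H(1)H(t)}{H(t)\tilde H(t)-tH(1)\tilde H(1)},$$
where the tilde indicates a second set of variables. Expanding as above, we find that
$$P^B_{\lambda,\mu}(t)=(1-t)\sum_{k\geq0}s_\lambda[k+1,-k;1,t]\,s_\mu[k,-k-1;1,t]\,t^k.$$
This is the case $f=f_\lambda^{11}f_\mu^{00}$ of Theorem \ref{diag}.

\begin{corollary}\label{typeb}
For all partitions $\lambda$ and $\mu$, the polynomial $P^B_{\lambda,\mu}$ is real-rooted.
\end{corollary}

\section{Peaks and descents of standard tableaux}\label{pks}

Let $T$ be a standard tableau with $n\geq1$ boxes. An index $1\leq i<n$ is a \emph{descent} if $i+1$ lies in a lower row than $i$, and an \emph{ascent} otherwise. A \emph{peak} is a descent $i\geq2$ such that $i-1$ is an ascent. For a skew shape $\Gamma$, let
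$$W_\Gamma(\xi,\eta)=\sum_T\xi^{\asc(T)-\pk(T)}\,\eta^{\des(T)-\pk(T)}\,(1+\xi\eta)^{\pk(T)},$$
summed over the standard tableaux of shape $\Gamma$.

The next lemma is a form of a known generating function for peaks and descents, see \cite{zh} and, for $y=-x$, \cite{s3}. We include a proof in our notation.

\begin{lemma}\label{pkl}
One has
\begin{multline*}
\cB_{-1}\big(s_\Gamma[k,-k]\big)\\
=(v-x)\sum_Tv^{\asc(T)-\pk(T)}(v-x-y)^{\des(T)-\pk(T)}\big((v-x)(v-y)\big)^{\pk(T)}.
\end{multline*}
\end{lemma}

\begin{proof}
By the branching rule, $s_\Gamma[k,-k]$ is a sum over weakly increasing fillings of $\Gamma$ with the letters $1'<1<\dots<k'<k$, in which each marked letter fills a vertical strip and each unmarked letter a horizontal strip. A marked box has weight $-y$ and an unmarked box weight $x$. By standardization, such a filling corresponds to a standard tableau $T$ and a word $c_1\leq\dots\leq c_n$. Writing $|c|$ for the letter $c$ without its mark, the equality $|c_i|=|c_{i+1}|$ is allowed at an ascent precisely when $c_{i+1}$ is unmarked, and at a descent precisely when $c_i$ is marked.

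By \eqref{neg}, applying $\cB_{-1}$ removes the bound $k$ and gives the word an additional weight $t^{|c_n|}$. Let $\tau=t/(1-t)=(v-x)/(x-y)$. For fixed $T$ and fixed marks, summation over $|c_1|$ gives a factor $\tau$. Summation over $|c_{i+1}|-|c_i|$ gives $\tau+1$ if the value $0$ is allowed, and $\tau$ otherwise. Each of these factors depends on at most one mark, so we may sum over the marks separately. The contribution of position $i$ is
$$\begin{array}{ll}
(\tau+1)x-\tau y=v,&\text{if $i-1$ is an ascent and $i$ is not a descent,}\\
\tau x-(\tau+1)y=v-x-y,&\text{if $i$ is a descent and $i-1$ is not an ascent,}\\
\tau(\tau+1)(x-y),&\text{if $i$ is a peak,}\\
x-y,&\text{otherwise.}
\end{array}$$
These cases occur $\asc(T)-\pk(T)$, $\des(T)-\pk(T)$, $\pk(T)$ and $\pk(T)+1$ times. Since $\tau(x-y)=v-x$ and $(\tau+1)(x-y)=v-y$, the lemma follows.
\end{proof}

\begin{theorem}\label{peak}
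Let $\Gamma$ be a Young diagram or, more generally, a skew shape whose connected components are translates of Young diagrams. Then,
$$W_\Gamma(\xi,\eta)\neq0\qquad\text{whenever }\re\xi>0\text{ and }\re\eta>0.$$
\end{theorem}

\begin{proof}
Suppose first that $\xi-\eta\neq\pm2$. We can then choose $x\neq y$ with $xy=1$ and $x+y=\xi-\eta$. The half-plane
$$\cD=\{v:\ \re v>0\ \text{ and }\ \re(v-x-y)>0\}$$
contains $\xi$. It is admissible, since a product of two numbers with positive real part is not $-1$. As $s_\Gamma[k,-k]$ is a product of polynomials $f_\lambda^{01}(k)$, Theorem \ref{main} shows that its image under $\cB_{-1}$ does not vanish at $v=\xi$. By Lemma \ref{pkl}, the value there is $(\xi-x)W_\Gamma(\xi,\eta)$.

Thus, all zeros in the given region lie on the lines $\xi-\eta=\pm2$. A polynomial in two variables has no isolated zeros, so if there were one such zero, $W_\Gamma$ would vanish on one of these lines. This is impossible, as $W_\Gamma>0$ for positive $\xi$ and $\eta$.
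\end{proof}

To return to the usual generating function, note that
$$W_\Gamma(\xi,\eta)=\xi^{n-1}\sum_Tu^{\pk(T)}t^{\des(T)},\qquad u=1+\frac1{\xi\eta},\quad t=\frac\eta\xi.$$
Solving for $\xi$ and $\eta$ gives the following reformulation.

\begin{corollary}\label{peakcor}
Let $\Gamma$ be as in Theorem \ref{peak}. If $u\neq1$, $t\neq0$ and $|\arg(u-1)|+|\arg t|<\pi$, then
$$\sum_Tu^{\pk(T)}t^{\des(T)}\neq0.$$
In particular, this polynomial is real-rooted in $u$ for each $t>0$, and in $t$ for each $u>1$.
\end{corollary}

The case $t=1$ is Stembridge's conjecture for the poset of boxes of $\Gamma$ with the column-strict labelling. The limit $u\to1$ recovers Brenti's theorem on descents.

\begin{remark}
Theorem \ref{peak} does not extend to all skew shapes, and hence Theorem \ref{main} does not extend to all skew Schur functions. Indeed, Br\"and\'en's counterexample to the Neggers--Stanley conjecture \cite{br} says that the descent polynomial of the shape $(21,11)/(10)$ has non-real zeros. Further examples with two rows are given in \cite{al}.
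\end{remark}

Our proof does not cover the natural labelling of a Young diagram, for which real-rootedness of the descent polynomial is conjectured in \cite{al}. Nor does it cover general shifted shapes.

\begin{problem}
Is the peak polynomial of the standard tableaux of a shifted shape always real-rooted? Equivalently, does $\sum_kQ_\lambda(1^k)t^k$ have only real zeros for every Schur $Q$-function $Q_\lambda$?
\end{problem}

\end{document}
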